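# Every graph involution admits pretty good state transfer with a rational potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kempton, Lippner and Yau proved that a potential can induce pretty good state transfer between two vertices exchanged by an involution of a connected graph, provided that the involution fixes a vertex or an edge. We remove this hypothesis and replace their transcendental potential by a rational one. For weighted graphs there is exactly one family of exceptions. We prove the corresponding classification for equitable partitions, determine exactly when generic potentials work, and find the exponent of the transfer time.

## 1. Introduction

A *weighted graph* $G$ is a finite set $V$ with a real symmetric matrix $A$ that has nonnegative entries and zero diagonal. The edges are the positive entries, and $G$ is *simple* if all entries are $0$ or $1$. Throughout, $G$ is connected and $K$ is the field generated by the entries of $A$. Thus $K=\mathbb Q$ for simple graphs.

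A *potential* is a function $Q:V\to\mathbb R$, with Hamiltonian $H=A+\operatorname{diag}Q$. There is *pretty good state transfer* (PGST) between distinct vertices $u,v$ if
$$\sup_{\tau>0}|(e^{i\tau H})_{uv}|=1.$$

An *involution* is a weight-preserving permutation $\sigma$ of order two. It *fixes an edge* if some vertex $w$ is adjacent to $\sigma w$.

A partition $C_0,\dots,C_{n-1}$ of $V$ is *equitable* if $B_{ij}=\sum_{z\in C_j}A_{wz}$ does not depend on $w\in C_i$. We call $B$ the quotient matrix. The quotient graph $\Gamma$ joins $i\ne j$ when $B_{ij}>0$. The orbits of any automorphism form an equitable partition.

### Previous results

Kempton, Lippner and Yau [1, Theorem 1.4] proved that if $\sigma$ **fixes a vertex or an edge**, then a $\sigma$-invariant potential with algebraically independent values gives PGST between $u$ and $\sigma u\neq u$.

For an involution of $2n$ vertices that fixes neither, they obtained two conditional statements [1, Proposition 5.1]. For even $n$, PGST holds under hypotheses on irreducibility and on the intersection of two splitting fields. For odd $n$, PGST *fails* for every invariant potential for which no eigenvector vanishes at $u$. They asked about the missing cases and about the transfer time [1, §5, Questions 1 and 4].

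Eisenberg, Kempton and Lippner [2, Theorem 4.2] replaced the involution by an equitable partition having $\{u,v\}$ as a cell. They require **a further cell of size one**, and use transcendental potentials on three vertices. Van Bommel [3] extended the odd-degree obstruction.

Transcendental weights have since been applied to fractional revival [4] and to rooted products [5]. Lippner and Shi [6] bound the transfer time on paths, using a potential that depends on the desired accuracy. To my knowledge, the general case of an involution fixing no vertex and no edge has remained open.

### New results

**Theorem 1.** *Let $G$ be a connected simple graph, let $\sigma$ be any involution of $G$, and let $\sigma u\neq u$. Then some $\sigma$-invariant potential $Q:V\to\mathbb Q$ gives PGST between $u$ and $\sigma u$.*

Call $(G,\sigma,u)$ an *odd crossed ladder* if its vertices can be listed as $u_i$ and $v_i=\sigma u_i$ for $0\le i<n$, with $|V|=2n$, $n$ odd and $u_0=u$, so that
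$$A_{u_{i-1}u_i}=A_{v_{i-1}v_i}=\alpha_i,\qquad A_{u_{i-1}v_i}=A_{v_{i-1}u_i}=\beta_i,\qquad \alpha_i\ne\beta_i\quad(1\le i<n),$$
and there are no other edges.

**Theorem 2.** *Let $G$ be a connected weighted graph with an involution $\sigma$, and let $\sigma u\ne u$. If $(G,\sigma,u)$ is an odd crossed ladder, then no real potential, invariant or not, gives PGST between $u$ and $\sigma u$. In every other case, some $\sigma$-invariant $K$-valued potential does.*

The existence statements follow from a theorem that needs no automorphism. Given an equitable partition with $C_0=\{u,v\}$, let $E_i$ be the coordinate projection onto $C_i$. Call the partition *obstructed* if its cells can be ordered so that:

1. $n$ is odd and $\Gamma$ is the path $0,1,\dots,n-1$;
2. the vectors $y_0=e_u-e_v$ and $y_i=E_iAy_{i-1}$ $(1\le i<n)$ are all nonzero, and their span $Y$ is $A$-invariant;
3. $\operatorname{tr}(A|_Y)=\operatorname{tr}B$.

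**Theorem 3.** *Let a connected weighted graph have an equitable partition with $C_0=\{u,v\}$. A real potential that is constant on cells and gives PGST between $u$ and $v$ exists if and only if the partition is not obstructed. It can then be chosen $K$-valued.*

Each $y_i$ sums to zero on $C_i$, so a partition with a singleton cell is never obstructed. Theorem 3 therefore covers all nonnegatively weighted graphs treated in [2, Theorem 4.2], although our potential may have larger support.

Next we determine when generic potentials work. Choose a representative $w_i$ of each two-element orbit of $\sigma$, and put
$$B^-_{ij}=A_{w_i,w_j}-A_{w_i,\sigma w_j}.$$
This symmetric matrix represents $A$ on the $\sigma$-antisymmetric vectors. Call $\sigma$ *locked* if it fixes no vertex and no edge, $|V|/2$ is odd, and the graph of nonzero off-diagonal entries of $B^-$ is connected.

**Theorem 4.** *Let $\sigma$ be an involution of a connected weighted graph, with $n$ orbits. Identify invariant potentials with points $q\in\mathbb R^n$.*

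*(a) If $\sigma$ is not locked, every $q$ with coordinates algebraically independent over $K$ gives PGST between all pairs $u\ne\sigma u$. If $K=\mathbb Q$, so do all but $O(R^{n-1/2}\log R)$ of the integer points of $[-R,R]^n$.*

*(b) If $\sigma$ is locked, all $q$ that give PGST between some pair $u\neq\sigma u$ lie in the zero set of a nonzero polynomial.*

Thus Theorem 1 cannot be proved by choosing a generic invariant potential.

Finally, let $T(\varepsilon)=\inf\{\tau>0:|(e^{i\tau H})_{uv}|\ge1-\varepsilon\}$.

**Theorem 5.** *In the setting of Theorem 3, suppose that a cell-constant potential gives PGST and that $H$ has algebraic entries. Let $r$ be the dimension of the $\mathbb Q$-span of the differences of those eigenvalues that have an eigenvector nonzero at $u$. Then*
$$T(\varepsilon)=\varepsilon^{-(r-1)/2+o(1)}\qquad(\varepsilon\to0).$$
*In particular, the fixed potential of Theorem 1 satisfies $T(\varepsilon)\le\varepsilon^{-(|V|-2)/2+o(1)}$.*

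### Method

PGST is governed by integer relations among the roots of two polynomials $P_+$ and $P_-$. The trace argument of [1, 2] gives no information when their roots have the same mean.

In §3 we treat this case when $P_+$ has even degree and full symmetric Galois group. In §4 we construct a potential with these properties. When the number of cells is odd, we force exactly one cell-constant eigenvector, up to scale, to vanish at $u$, while keeping the full symmetric group on the remaining eigenvalues.

The one-parameter perturbation and the trace argument come from [1, 2]. The use of Hilbert irreducibility was suggested in [1, end of §3]. Related irreducibility and monodromy arguments for an unconstrained potential appear in [7, §5].

## 2. Preliminaries

Fix an equitable partition with $C_0=\{u,v\}$. Let $H=A+\sum_iq_iE_i$ and $e_\pm=e_u\pm e_v$. The space $W$ of cell-constant vectors and its orthogonal complement are invariant under $A$ and every $E_i$. Moreover $e_+\in W$ and $e_-\in W^\perp$.

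Let $P_\pm$ be the monic polynomial of least degree with $P_\pm(H)e_\pm=0$. Each has simple real roots. Write $\lambda_i$ for the roots of $P_+$ and $\mu_j$ for those of $P_-$. An *odd relation* is a choice of integers $\ell_i,k_j$ with
$$\sum\ell_i\lambda_i+\sum k_j\mu_j=0,\qquad \sum\ell_i+\sum k_j=0,\qquad \sum\ell_i\ \text{odd}.$$

**Lemma 6** ([8]; see also [1, 2]). *There is PGST between $u$ and $v$ if and only if there is no odd relation.*

*Proof.* The spectral theorem gives
$$(e^{i\tau H})_{uv}=\sum_i\gamma_ie^{i\tau\lambda_i}-\sum_j\gamma'_je^{i\tau\mu_j},\tag{1}$$
where the $\gamma_i,\gamma'_j$ are positive and together sum to $1$. Its modulus is even in $\tau$.

So PGST holds exactly when $(0,\dots,0,\pi,\dots,\pi)$ lies in the closure of the subgroup $\{((\tau\lambda_i+s)_i,(\tau\mu_j+s)_j):\tau,s\in\mathbb R\}$ of the torus. By Kronecker's theorem, this holds exactly when every character trivial on the subgroup is trivial at that point. This is the stated condition. ∎

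In particular, as observed in [1, 3], taking all $\ell_i=1$ and all $k_j=-1$ shows:

**(O)** *If $P_+$ and $P_-$ have the same odd degree and the same sum of roots, there is no PGST.*

Now fix $q_1,\dots,q_{n-1}$ in a field $F$ with $K\subseteq F\subseteq\mathbb R$, and let $q_0=t$ vary. Let $H_0$ be the Hamiltonian at $t=0$. Write, in lowest terms,
$$g_\pm(x)=\tfrac12e_\pm^{\mathsf T}(x-H_0)^{-1}e_\pm=\frac{f_\pm(x)}{p_\pm(x)}.$$
These functions have simple real poles, with positive residues summing to $1$. We may therefore take $f_\pm,p_\pm\in F[x]$ monic, with $\deg f_\pm=\deg p_\pm-1$.

**Lemma 7.** *For every real $t$ we have $P_\pm=p_\pm-tf_\pm$. With $t$ an indeterminate, these two polynomials are distinct and irreducible over $\mathbb C(t)$.*

*Proof.* The projection $E_0$ acts as $\frac12e_+e_+^{\mathsf T}$ on $W$ and as $\frac12e_-e_-^{\mathsf T}$ on $W^\perp$. Hence the cyclic space $\operatorname{span}\{H^ke_\pm:k\ge0\}$ does not depend on $t$. The characteristic polynomial of $H$ on this space is $P_\pm$. By the rank-one determinant formula it equals $p_\pm(1-tg_\pm)$.

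A polynomial $p-tf$ with $p,f$ coprime is irreducible in $\mathbb C[t,x]$, and hence over $\mathbb C(t)$ by Gauss's lemma.

Finally, $g_+-g_-=2((x-H_0)^{-1})_{uv}$. This is nonzero, since $(H_0^d)_{uv}=(A^d)_{uv}>0$ when $d$ is the distance from $u$ to $v$. ∎

## 3. A Galois criterion

For monic nonconstant polynomials $P_\pm$ over a field $F$ of characteristic zero, let $\bar\lambda,\bar\mu\in F$ be the means of their roots. Put
$$s_k^+=\sum_i(\lambda_i-\bar\lambda)^k\in F,\qquad s_k^-=\sum_j(\mu_j-\bar\mu)^k\in F.$$
Call the pair *certified over $F$* if both polynomials are irreducible over $F$ and one of the following holds.

**(I)** $\bar\lambda\ne\bar\mu$.

**(II)** $\bar\lambda=\bar\mu$, and all of the following hold:

- $P_+$ and $P_-$ are distinct and have the same even degree $m$;
- the Galois group of $P_+$ over $F$ is $S_m$;
- either $s_2^+=s_2^-$, or $s_2^+s_2^-$ is not a square in $F$;
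- either $m=2$, or $s_3^++s_3^-\ne0$.

Case (I) of the next lemma is [2, Theorem 2.11].

**Lemma 8.** *A pair of real-rooted polynomials certified over a subfield $F$ of $\mathbb R$ has no odd relation.*

*Proof.* Suppose that there is an odd relation. Let $\mathcal G$ be the Galois group of $P_+P_-$ over $F$. It is transitive on the roots of each factor. Averaging the relation over $\mathcal G$ gives $(\sum\ell_i)(\bar\lambda-\bar\mu)=0$, which is impossible under (I).

Assume (II). Translating all roots by $-\bar\lambda$ preserves the relation, so we may assume $\bar\lambda=\bar\mu=0$. Let $L_+$ and $L_-$ be the $\mathbb Q$-spans of the $\lambda_i$ and of the $\mu_j$, respectively.

The representation $\mathbb Q^m/\mathbb Q(1,\dots,1)$ of $S_m$ is irreducible and maps equivariantly onto $L_+\ne0$. So $L_+$ is an irreducible $\mathcal G$-module of dimension $m-1$. Also, the only rational linear relations among the $\lambda_i$ are the multiples of $\sum\lambda_i=0$.

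Since $m$ is even and $\sum\ell_i$ is odd, the $\ell_i$ are not all equal. Hence $\sum\ell_i\lambda_i$ is a nonzero element of the submodule $L_+\cap L_-$. It follows that $L_+\subseteq L_-$. As $\dim L_-\le m-1$, the two spaces are equal.

Thus $\mu_1=\sum c_i\lambda_i$ for a unique rational vector $(c_i)$ with sum zero. Since $\mu_1$ has exactly $m$ conjugates, this vector has exactly $m$ distinct rearrangements. In particular it is not constant.

We claim that some value occurs in it exactly $m-1$ times. This is clear for $m=2$. For $m\ge4$, a value of multiplicity $k$ with $2\le k\le m-2$ would give at least $\binom mk>m$ rearrangements, and pairwise distinct entries would give $m!>m$. This proves the claim.

Therefore $\mu_1=c\lambda_i$ for some $i$ and some $c\in\mathbb Q$. Taking conjugates,
$$\{\mu_1,\dots,\mu_m\}=\{c\lambda_1,\dots,c\lambda_m\}.$$
Then $s_2^+s_2^-=(cs_2^+)^2$, so (II) forces $s_2^+=s_2^-$. Since $s_2^+>0$, we get $c=\pm1$. If $c=1$ or $m=2$, then $P_+=P_-$. If $c=-1$ and $m>2$, then $s_3^++s_3^-=0$. Both contradict (II). ∎

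We use Hilbert's irreducibility theorem in the following standard form [9, Chapter 3], [10, Chapters 12–13].

- An irreducible polynomial over $K(t_1,\dots,t_k)$ remains irreducible, with the same Galois group, under specialization at every point of $K^k$ outside a *thin set*.
- Proper algebraic subsets and finite unions of thin sets are thin.
- Since $K$ is finitely generated over $\mathbb Q$, the set $K^k$ is not thin.
- A thin subset of $\mathbb Q^k$ contains $O(R^{k-1/2}\log R)$ integer points of $[-R,R]^k$ (S. D. Cohen; see [9, §3.4]).

**Lemma 9.** *If a monic pair in $K[t_1,\dots,t_k][x]$ is certified over $K(t_1,\dots,t_k)$, then its specializations outside a thin subset of $K^k$ are certified over $K$.*

*Proof.* Apply Hilbert's theorem to $P_+$, to $P_-$, and, when it is irreducible, to $X^2-s_2^+s_2^-$. The required equalities survive every specialization. The required inequations survive outside a proper algebraic subset. ∎

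**Proposition 10.** *In the setting of Lemma 7, the pair $P_\pm=p_\pm-tf_\pm$ is certified over $F(t)$ in each of the following cases:*

*(a) $p_+$ and $p_-$ differ in degree or in the sum of their roots;*

*(b) $P_+$ has even degree $m$ and Galois group $S_m$ over $F(t)$.*

*Proof.* By Lemma 7, the polynomials are irreducible and distinct. The sum of the roots of $P_\pm$ is $t$ plus the sum of the roots of $p_\pm$. So (a) implies (I).

Suppose that (b) holds and (a) does not. Then the degrees and the means agree. As $t\to+\infty$, exactly $m-1$ roots of $P_\pm$ tend to the roots of $f_\pm$, and the last root is $t+O(1)$. The polynomials $s_k^\pm\in F[t]$ therefore satisfy
$$s_2^\pm=\frac{m-1}{m}t^2+O(t),\qquad s_3^\pm=\frac{(m-1)(m-2)}{m^2}t^3+O(t^2).$$
In particular $s_3^++s_3^-\ne0$ if $m>2$.

For every real $t$, each $P_\pm$ has $m\ge2$ distinct real roots, so $s_2^\pm(t)>0$. Thus $s_2^+$ and $s_2^-$ are irreducible quadratics over $F$ with the same leading coefficient. Either they are equal, or their product is not a square in $F(t)$. So (II) holds. ∎

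Condition (b) involves only $P_+$, and hence only the quotient matrix.

## 4. Constructing the potential

On $W$, the operator $H_0$ is represented by $B+\operatorname{diag}q$ with $q_0=0$. The matrix $B$ has nonnegative entries in $K$. It is diagonally similar to a symmetric matrix, because $|C_i|B_{ij}=|C_j|B_{ji}$.

Let $I\ni0$ induce a connected subgraph of $\Gamma$. For a potential $q$ on $I$, always with $q_0=0$, put
$$M=B_I+\operatorname{diag}q,\qquad g_{I,q}(x)=((x-M)^{-1})_{00}=\frac{f(x)}{p(x)}.$$
Here $B_I$ is the principal submatrix, and $f,p$ are monic and coprime. When $I$ is all of $\Gamma$, this function is $g_+$.

The poles of $g_{I,q}$ are the eigenvalues of $M$ that have an eigenvector nonzero at $0$. They are simple, with positive residues summing to $1$. Call their number $d=\deg p$ the *degree* of $g_{I,q}$. We record two facts.

- We have $d\le|I|$. If some eigenvector of $M$ vanishes at $0$, then $d\le|I|-1$.
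- The largest eigenvalue of $M$ is a pole, by the Perron–Frobenius theorem. It is at least as large as every diagonal entry of $M$.

Call $g_{I,q}$ *full* if $p-tf$ has Galois group $S_d$ over $\mathbb C(t)$. Equivalently, continuing its roots along loops in the $t$-plane produces all permutations.

We also need a standard limit. Suppose that $X_\nu\to X$, and that $\Delta_\nu$ is diagonal with all diagonal entries tending to $+\infty$. For fixed blocks $Z,Z',D$, the Schur complement formula gives
$$\left(x-\begin{pmatrix}X_\nu&Z\\Z'&D+\Delta_\nu\end{pmatrix}\right)^{-1}\longrightarrow\begin{pmatrix}(x-X)^{-1}&0\\0&0\end{pmatrix},\tag{2}$$
locally uniformly for $x$ outside the spectrum of $X$. Integrating around small circles shows that every simple pole of a matrix element of the limit is a limit of poles of the corresponding matrix elements on the left.

**Lemma 11.** *Let $0\in I\subsetneq J$, with both sets connected, and let $g_{I,q}$ be full of degree $d$. Let $q^\nu$ be potentials on $J$ that converge to $q$ on $I$ and tend to $+\infty$ on $J\setminus I$. Suppose that each $g_\nu=g_{J,q^\nu}$ has degree at most $d+1$. Then $g_\nu$ is full of degree $d+1$ for all large $\nu$.*

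*Proof.* Write $g_{I,q}=f/p$. By (2), $g_\nu$ has poles converging to each of the $d$ poles of $f/p$. The largest eigenvalue gives another pole $\rho_\nu\to+\infty$. By the degree bound there are no others.

Contour integration shows that the residues at the bounded poles converge to those of $f/p$. Hence
$$g_\nu=\frac{\tilde f_\nu}{\tilde p_\nu}+\frac{\gamma_\nu}{x-\rho_\nu},\qquad \tilde p_\nu\to p,\quad \tilde f_\nu\to f,\quad 0<\gamma_\nu\le1.$$
The polynomial attached to $g_\nu$ is
$$P_\nu=(x-\rho_\nu)(\tilde p_\nu-t\tilde f_\nu)-t\gamma_\nu\tilde p_\nu,$$
and $-P_\nu/\rho_\nu\to p-tf$ coefficientwise.

Choose finitely many loops in the $t$-plane, with a common base point, along which $p-tf$ has simple roots and whose monodromies generate $S_d$. Their union is compact. Let $\delta>0$ be less than a third of the distance between any two of these roots, at every point of the loops.

By Rouché's theorem, for large $\nu$ and every $t$ on the loops, $P_\nu$ has exactly one root within $\delta$ of each root of $p-tf$. Its remaining root is $\rho_\nu+O(1)$, by the formula for the sum of the roots. So the same loops generate all permutations of the $d$ bounded roots and fix the remaining root.

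The monodromy group of $P_\nu$ is also transitive, since $P_\nu$ is irreducible as in Lemma 7. Its order is therefore at least $(d+1)\,d!$, so it is $S_{d+1}$. ∎

**Proposition 12.**

*(a) Every connected set $I\ni0$ carries a $K$-valued potential for which $g_{I,q}$ is full of degree $|I|$.*

*(b) If $\Gamma$ is not a path with endpoint $0$, some $K$-valued potential on $\Gamma$ makes $g_+$ full of degree $n-1$.*

*Proof.* (a) For $I=\{0\}$, the function $1/(x-B_{00})$ is full of degree one. Add the other vertices one at a time, keeping the set connected. Give each new vertex a sufficiently large integer potential and apply Lemma 11.

(b) Start at $0$. As long as the current vertex has exactly one unvisited neighbour, move to that neighbour. By hypothesis and connectivity, the process stops at a vertex $c$ with two distinct unvisited neighbours $a,b$.

Let $I$ be the set of visited vertices. No vertex of $I\setminus\{c\}$ has a neighbour outside $I$. Fix a potential on $I$ as in (a), and put $J_0=I\cup\{a,b\}$.

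*Tuning.* Let $J\supseteq J_0$ be connected, let $R=J\setminus J_0$, and let $q$ be a potential on $J$. Put $M_R=B_R+\operatorname{diag}(q|_R)$. For $\theta$ outside the spectrum of $M_R$, define
$$S=B_{J_0}+B_{J_0,R}(\theta-M_R)^{-1}B_{R,J_0},$$
with $S=B_{J_0}$ when $R$ is empty. This matrix does not depend on $q_a$ or $q_b$. Say that $q$ is *tuned at $\theta$* if $S$ is defined, $S_{ca}S_{cb}\ne0$, and
$$q_a=\theta-S_{aa}+\frac{S_{ab}S_{ca}}{S_{cb}},\qquad q_b=\theta-S_{bb}+\frac{S_{ba}S_{cb}}{S_{ca}}.\tag{3}$$

For a tuned potential, define a nonzero vector $\xi$ on $J$ by
$$\xi|_I=0,\qquad \xi_a=S_{cb},\qquad \xi_b=-S_{ca},\qquad \xi|_R=(\theta-M_R)^{-1}B_{R,J_0}\,\xi|_{J_0}.$$
We check that $(B_J+\operatorname{diag}q)\xi=\theta\xi$. The rows in $R$ hold by definition. A row $i\in J_0$ reads
$$S_{ia}\xi_a+S_{ib}\xi_b+q_i\xi_i=\theta\xi_i.$$
For $i=a,b$ this is (3). For $i=c$ it is $S_{ca}S_{cb}-S_{cb}S_{ca}=0$. For $i\in I\setminus\{c\}$ it holds because $S_{ia}=S_{ib}=0$.

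Since $\xi_0=0$, every tuned potential satisfies
$$\deg g_{J,q}\le|J|-1.\tag{4}$$

*First step.* Take $J=J_0$, define $q_a,q_b$ by (3), and let $\theta\to+\infty$ through the integers. Both $q_a$ and $q_b$ tend to $+\infty$. By (4), the degree is at most $|I|+1$. Lemma 11 shows that $g_{J_0,q}$ is full of degree $|J_0|-1$ for large $\theta$. Fix such a $\theta$.

*Induction.* Suppose that $J$ is not all of $\Gamma$ and carries a $K$-valued potential, tuned at $\theta$, with $g_{J,q}$ full of degree $|J|-1$. Adjoin a vertex adjacent to $J$, with integer potential $\nu$.

Apply (2) to the enlarged matrix $M_R$ at $x=\theta$. It shows that the new matrix $S^\nu$ is defined for large $\nu$ and converges to $S$. In particular $S^\nu_{ca}S^\nu_{cb}\neq0$ for large $\nu$.

Redefine $q_a,q_b$ by (3), using $S^\nu$, and leave the other old values unchanged. The resulting potentials are $K$-valued and tuned at $\theta$, and they converge to $q$ on $J$. By (4), the new degree is at most $|J|$. Lemma 11 shows that the new function is full of degree $|J|$ for large $\nu$.

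Repeating this step exhausts $\Gamma$. ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 3

Suppose that the partition is obstructed, and take any cell-constant potential. The space $Y$ is $H$-invariant. For $i<n$, the vector $H^ie_-$ is supported on $C_0\cup\dots\cup C_i$, and its component on $C_i$ is $y_i\neq0$. Thus $e_-$ is cyclic for $Y$. In the same way, $e_+$ is cyclic for $W$.

Both $P_\pm$ therefore have odd degree $n$ and root sum $\operatorname{tr}B+\sum q_i$. By (O), there is no PGST.

Conversely, suppose that no $K$-valued cell-constant potential gives PGST. We show that the partition is obstructed. By Lemmas 6–9, **neither condition of Proposition 10 can hold with $F=K$, for any $q_1,\dots,q_{n-1}\in K$.**

If $n$ were even, Proposition 12(a) would give condition (b) of Proposition 10. If $n$ were odd and $\Gamma$ were not a path with endpoint $0$, Proposition 12(b) would give the same condition. So $n$ is odd, and we may order the cells so that $\Gamma$ is the path $0,\dots,n-1$.

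Then $p_+$ always has degree $n$. Since condition (a) of Proposition 10 fails,
$$\deg p_-=n,\qquad \text{the roots of }p_-\text{ sum to }\operatorname{tr}B+\sum_{i\ge1}q_i,\tag{5}$$
for all $q_1,\dots,q_{n-1}\in K$.

Let $A_j$ be the compression of $A$ to $C_0\cup\dots\cup C_j$, and let $Z_j$ be the cyclic space of $e_-$ under $A_j$. We claim that
$$\dim Z_j\le j+1.\tag{6}$$
For $j=n-1$, this is (5) with $q=0$. Otherwise take $q_i=0$ for $i\le j$ and $q_i=\nu$ for $i>j$, where $\nu$ is a large integer. Every eigenvalue of $H_0$ lies within $\|A\|$ of $0$ or of $\nu$. By (5), exactly $j+1$ roots of $p_-$ stay bounded as $\nu\to\infty$. By (2), the function $e_-^{\mathsf T}(x-A_j)^{-1}e_-$ has at most $j+1$ poles. This proves (6).

Put $y_n=0$. We prove by induction on $j<n$ that
$$y_j\ne0,\qquad Ay_j-y_{j+1}\in\operatorname{span}(y_0,\dots,y_j).$$
Assume this for all smaller indices. Certainly $y_0\neq0$. If $j\ge1$ and $y_j=0$, then $\operatorname{span}(y_0,\dots,y_{j-1})$ is an $A$-invariant space of dimension less than $n$ containing $e_-$. This contradicts (5) at $q=0$.

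So $y_0,\dots,y_j$ are nonzero and have disjoint supports. They belong to $Z_j$, by the induction hypothesis and the identity $A_jy_i=Ay_i$ for $i<j$. By (6), they span $Z_j$. Hence $Ay_j-y_{j+1}=A_jy_j$ lies in their span, which completes the induction.

Thus $Y=Z_{n-1}$ is $A$-invariant, and (5) at $q=0$ gives $\operatorname{tr}(A|_Y)=\operatorname{tr}B$. The partition is obstructed. ∎

### Proof of Theorem 2

Apply Theorem 3 to the orbit partition of $\sigma$. Suppose that this partition is obstructed.

The vectors $y_i$ are antisymmetric and nonzero, so every orbit has two elements, say $C_i=\{u_i,v_i\}$ with $u_0=u$. Put $\alpha_i=A_{u_{i-1}u_i}$ and $\beta_i=A_{u_{i-1}v_i}$. Then
$$y_j=\prod_{i=1}^j(\alpha_i-\beta_i)\,(e_{u_j}-e_{v_j}),$$
so $\alpha_i\ne\beta_i$ for every $i$. Also $\operatorname{tr}B=\sum_iA_{u_iv_i}=-\operatorname{tr}(A|_Y)$, so equality of the traces forces every $A_{u_iv_i}$ to vanish. Thus $(G,\sigma,u)$ is an odd crossed ladder. This proves the existence statement.

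Now let $Q$ be any real potential on an odd crossed ladder, and suppose that it gives PGST. Along a sequence of times, $e^{i\tau H}e_u$ converges to a unimodular multiple of $e_v$. Since $e^{i\tau H}$ is unitary and commutes with $H$,
$$e_+^{\mathsf T}H^ke_-=(H^k)_{uu}-(H^k)_{vv}=0\qquad(k\ge0).$$

In the orthonormal basis $(e_{u_i}\pm e_{v_i})/\sqrt2$, the matrix $H$ consists of two tridiagonal blocks with off-diagonal entries $\alpha_i\pm\beta_i$. The blocks are coupled at position $i$ by $\delta_i=(Q(u_i)-Q(v_i))/2$. If $j$ is the first index with $\delta_j\ne0$, there is a unique shortest walk between the initial positions of the two blocks, and it gives
$$\tfrac12e_+^{\mathsf T}H^{2j+1}e_-=\delta_j\prod_{i=1}^j(\alpha_i^2-\beta_i^2)\ne0.$$
This is a contradiction, so all $\delta_i$ vanish.

The two blocks have the same diagonal, and all entries $\alpha_i\pm\beta_i$ are nonzero. So $P_+$ and $P_-$ have the same odd degree $n$ and the same root sum. This contradicts (O). ∎

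### Proof of Theorem 1

In a simple odd crossed ladder, $\{\alpha_i,\beta_i\}=\{0,1\}$ for every $i$. Such a graph is a union of two disjoint paths and is not connected. Theorem 2, with $K=\mathbb Q$, gives the result. ∎

## 6. Generic potentials

### Proof of Theorem 4

Use the orbit partition, with $C_0=\{u,\sigma u\}$. Put
$$\chi_+=\det(x-B-\operatorname{diag}q),\qquad \chi_-=\det(x-B^--\operatorname{diag}q),$$
where the second determinant runs over the two-element orbits. Then $P_\pm$ divides $\chi_\pm$.

**(a)** Let the $q_i$ be algebraically independent over $K$. By Proposition 12(a), some specialization of $q_1,\dots,q_{n-1}$ turns $\chi_+$ into a separable polynomial with Galois group $S_n$ over $K(q_0)$. The group of a separable specialization embeds in the generic group. So $\chi_+$ has group $S_n$ over $K(q)$. In particular it is irreducible, and $P_+=\chi_+$.

Take $F=K(q_1,\dots,q_{n-1})$. If $\deg P_-<n$, Proposition 10(a) applies.

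Otherwise $\sigma$ fixes no vertex, the graph of $B^-$ is connected, and $P_-=\chi_-$. Since $\sigma$ is not locked, it fixes an edge or $n$ is even. In the first case $\operatorname{tr}B=-\operatorname{tr}B^->0$, and Proposition 10(a) applies. In the second case Proposition 10(b) applies.

Thus the pair is certified over $K(q)$, and Lemmas 6 and 8 give PGST.

Now let $K=\mathbb Q$. By Gauss's lemma, the generic polynomials $P_\pm$ lie in $\mathbb Q[q][x]$. The identities $P_\pm(H)e_\pm=0$ survive specialization. The vectors $H^ke_\pm$, for $0\le k<\deg P_\pm$, remain independent outside a proper algebraic subset. Outside that subset, the specializations of $P_\pm$ are therefore the actual minimal polynomials.

By Lemmas 6, 8 and 9, PGST holds outside a thin set. Take the union of these thin sets over $u$, and apply Cohen's bound.

**(b)** Here $B$ and $B^-$ are symmetric $n\times n$ matrices with connected graphs and zero diagonals. For any such matrix $X$, the polynomial $D(z)=\det(\operatorname{diag}z-X)$ is irreducible.

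Indeed, $D$ has degree one in each variable, so a nontrivial factorization splits the variables into two nonempty sets. Choose $i,j$ in different sets with $X_{ij}\ne0$. The coefficient of $\prod_{k\ne i,j}z_k$ in $D$ is $z_iz_j-X_{ij}^2$. It would have to be a polynomial in $z_i$ times a polynomial in $z_j$, which is impossible.

Substituting $z_i=x-q_i$ and using Gauss's lemma shows that both $\chi_\pm$ are irreducible over $K(q)$. Hence, for $X=B,B^-$ and every coordinate vector $e_i$, the determinant
$$\det[e_i,Me_i,\dots,M^{n-1}e_i],\qquad M=X+\operatorname{diag}q,$$
is a nonzero polynomial in $q$.

Where none of these determinants vanishes, $P_\pm=\chi_\pm$ for every $u$. These polynomials have odd degree $n$ and root sum $\sum q_i$, so (O) excludes PGST. ∎

### An example

Take the hexagon $u,a,b,v,a',b'$ and attach pendant paths $a\,c\,d$ and $a'\,c'\,d'$. The only automorphism taking $u$ to $v$ is the half-turn, and it is locked. So [1, Theorem 1.4] does not apply, and generic invariant potentials fail.

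The graph is bipartite and $u,v$ are at distance three, so no vertex is equidistant from them. Hence no equitable partition has both $\{u,v\}$ and a singleton as cells, and [2, Theorem 4.2] does not apply either.

Put potential $1$ on $a,a',b,b'$ and $0$ elsewhere. On the orbits of $u,a,b,c,d$, the vector $(0,1,-1,0,-1)$ is an eigenvector with eigenvalue $0$. A direct calculation gives
$$\chi_+=x\,(x^4-2x^3-4x^2+3x+3),\qquad \chi_-=x^5-2x^4-4x^3+7x^2+3x-4.$$
Modulo $2$, the quartic is the irreducible polynomial $x^4+x+1$. The quintic reduces to $x(x^4+x+1)$ and has no rational root. Both are therefore irreducible over $\mathbb Q$, and they are $P_+$ and $P_-$. Their root means are $1/2$ and $2/5$, so this potential gives PGST between $u$ and $v$.

## 7. Transfer time

We use two standard consequences of Schmidt's theorem [11]. Let $r\ge2$, and let $\omega_1,\dots,\omega_r$ be real algebraic numbers that are linearly independent over $\mathbb Q$. For every $\kappa>0$ there is $c>0$ such that
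$$|k\cdot\omega|\ge c|k|^{-(r-1)-\kappa}\qquad(0\ne k\in\mathbb Z^r),\tag{7}$$
$$\max_j\left|h_1\frac{\omega_j}{\omega_1}-h_j\right|\ge c|h_1|^{-1/(r-1)-\kappa}\qquad(h\in\mathbb Z^r,\ h_1\ne0).\tag{8}$$
The constants are ineffective, and so is the $o(1)$ in Theorem 5.

### Proof of Theorem 5

List the roots of $P_+P_-$ as $\theta_k$. Put $\eta_k=1$ for roots of $P_+$ and $\eta_k=-1$ for roots of $P_-$. Let
$$\Lambda=\Big\{\sum c_k\theta_k:\ c_k\in\mathbb Z,\ \sum c_k=0\Big\},$$
a free abelian group of rank $r\le|V|-1$.

Since there is no odd relation, $\eta(\sum c_k\theta_k)=\prod\eta_k^{c_k}$ is a well-defined character of $\Lambda$. It is nontrivial, because $\eta(\lambda_1-\mu_1)=-1$. Choose a basis $\omega_1,\dots,\omega_r$ of $\Lambda$, and define $0\neq\zeta\in\{0,\frac12\}^r$ by $e^{2\pi i\zeta_j}=\eta(\omega_j)$.

At time $2\pi s$, formula (1) has the form $\sum\gamma_kz_k$, where $z_k=\eta_ke^{2\pi is\theta_k}$, $\gamma_k>0$ and $\sum\gamma_k=1$. We have
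$$1-\Big|\sum\gamma_kz_k\Big|^2=\sum_{k<l}\gamma_k\gamma_l\,|z_k/z_l-1|^2.$$
The ratio $z_k/z_l$ is the value at $\theta_k-\theta_l$ of the character $\alpha\mapsto\eta(\alpha)e^{2\pi is\alpha}$ of $\Lambda$. These differences generate $\Lambda$, as do the $\omega_j$. Consequently
$$1-|(e^{2\pi isH})_{uv}|\asymp\operatorname{dist}(s\omega,\zeta+\mathbb Z^r)^2,\tag{9}$$
with constants independent of $s$.

If $r=1$, the right side vanishes for some $s>0$. Then $T(\varepsilon)$ is bounded above and away from zero as $\varepsilon\to0$, as required.

Let $r\ge2$. By (9), it suffices to show that the first $s>0$ with $\operatorname{dist}(s\omega,\zeta+\mathbb Z^r)\le\delta$ is $\delta^{-(r-1)+o(1)}$.

*Lower bound.* Suppose that $|s\omega-\zeta-k|\le\delta$ with $k\in\mathbb Z^r$. The integer vector $h=2(\zeta+k)$ is nonzero, and $h_1\omega_j/\omega_1-h_j=O(\delta)$ for every $j$. For small $\delta$ this forces $h_1\ne0$. By (8), $|h_1|\ge\delta^{-(r-1)+o(1)}$. Since $2s\omega_1=h_1+O(\delta)$, the same bound holds for $s$.

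*Upper bound.* We use the usual Fourier argument for linear flows on a torus. Rescaling a fixed bump function gives a smooth $\varphi\ge0$ on $\mathbb R^r/\mathbb Z^r$, of integral $1$ and supported within $\delta$ of $\zeta$, such that
$$|\hat\varphi(k)|\le C_L(1+\delta|k|)^{-L}\qquad\text{for every }L.$$
Fix a smooth $\psi\ge0$ of integral $1$ supported in $(0,1)$. Put $N=\delta^{-1-\kappa}$ and $T_0=\delta^{-\kappa}N^{r-1+\kappa}$. Then
$$\int\varphi(T_0s\omega)\psi(s)\,ds=1+\sum_{k\ne0}\hat\varphi(k)\,\hat\psi(-T_0\,k\cdot\omega).$$

For $0<|k|\le N$, inequality (7) gives $|T_0\,k\cdot\omega|\ge c\delta^{-\kappa}$. By the rapid decay of $\hat\psi$, these terms contribute $O(N^r\delta^{\kappa L})$. For $L>r$, the terms with $|k|>N$ contribute $O(\delta^{-L}N^{r-L})=O(N^r\delta^{\kappa L})$.

For a sufficiently large fixed $L$, both contributions tend to zero with $\delta$. The integral is then positive, so some $s\in(0,T_0)$ has $\operatorname{dist}(s\omega,\zeta+\mathbb Z^r)\le\delta$. Since $T_0=\delta^{-(r-1)-O(\kappa)}$ and $\kappa>0$ can be arbitrarily small, the theorem follows. ∎
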